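\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bPhi}{\bar\Phi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cauchy combination test: the sharp error of the analytic $p$-value under arbitrary Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy combination test aggregates $d$ dependent $p$-values and refers the result to a standard Cauchy distribution. Liu and Xie justified this by a tail approximation for each fixed correlation matrix, and asked for a convergence rate or a non-asymptotic bound. We answer their question for jointly normal $z$-scores. We bound the relative error at threshold $t$ for every correlation matrix, in terms of $t$ and the entropy of the weights alone. The largest error over all correlation matrices and weights is asymptotic to $\log d/\log(t/\log d)$ when $d\to\infty$ and $\log d=o(t)$, which is the whole range in which the worst-case size tends to zero. For fixed $d$ it is asymptotic to $c_d/\log t$, where $2c_d$ is a maximal Bayes risk in the normal means problem. In particular, the Cauchy approximation is uniformly valid if and only if $d=t^{o(1)}$, and for $d=t^c$ the size is inflated by a factor of exactly $1+c$ in the worst case. Under bivariate normality alone, uniformity fails already for $d=3$, but the high-dimensional theorem of Liu and Xie holds with no restriction on $d$.
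\end{abstract}

\noindent\textbf{Keywords:} Cauchy distribution; Correlation matrix; Entropy; Gaussian isoperimetry; Harmonic mean $p$-value; Non-asymptotic bound.

\section{Introduction}

Testing a global null hypothesis from a collection of dependent $p$-values is a routine task in large-scale data analysis. In a genome-wide association study (GWAS), for example, each of thousands of genes is tested by combining the $p$-values of its variants, and the significance level is so small that resampling is expensive. The Cauchy combination test \citep{LX} and the closely related harmonic mean $p$-value \citep{Wilson} need no resampling and no estimate of the dependence. \citet{LX} proved that if the $z$-scores are pairwise normal, and their number $d$ and correlation matrix are fixed, then the null tail of the Cauchy combination statistic is asymptotically Cauchy. They also allowed $d=o(t^c)$ at threshold $t$, with $c<1/2$, when the eigenvalues are bounded and the correlations stay away from $\pm1$.

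The correlation matrix, however, is unknown, differs from gene to gene, and often has entries close to one. What the user needs is a guarantee for all correlation matrices at once, at the given $d$ and $t$. \citet[Section 5]{LX} left open the problem of finding a convergence rate or a non-asymptotic bound.

The limit theorem has since been extended to other transformations and other asymptotically independent models \citep{Fang,Long,GJW}, and studied under multivariate regular variation in fixed dimension \citep{CGSS,GMWW}. \citet{YX} allow approximate $p$-values and a dimension that grows like a power of $t$, with correlations bounded away from $\pm1$. \citet{TLiu} gives second-order expansions for the harmonic mean and half-Cauchy statistics under a fixed copula. Two results are closest to ours, both for one-sided $p$-values and equal weights. \citet[Lemma 6]{Zhao} proves, for fixed $d$ and with no stated rate, that the convergence is uniform over correlation matrices with nonnegative entries. \citet{Ota} shows that the calibration fails in the exchangeable model when the level is fixed and $d\to\infty$. If nothing at all is assumed about the dependence, the size can be inflated by a factor of order $\log d$ \citep{VW,CLTW}. A worst-case analysis over Gaussian models has been carried out for the Benjamini--Hochberg procedure \citep{Lei}, but to our knowledge not for the Cauchy combination test.

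In this article we determine the worst-case error for the two-sided $p$-values considered by \citet{LX}. For jointly normal $z$-scores we prove a bound that is free of the correlation matrix, and we find the leading term of the largest error, including its constant, for both fixed and diverging $d$. For a small level $\alpha$ and $d$ at most polynomial in $1/\alpha$, the conclusion is that
\[
1-o(1)\;\le\;\frac{\text{size}}{\alpha}\;\le\;1+\frac{\log d}{\log(1/\alpha)}+o(1),
\]
and that both ends are attained.

Section~\ref{sec:null} states the results on the null distribution. Section~\ref{sec:app} gives a $p$-value that is valid at every level for every correlation matrix, and Section~\ref{sec:disc} lists some remaining questions. All proofs are in the supplementary material at the end of the paper.

\section{Null distribution}\label{sec:null}

Let $\bX=(X_1,\dots,X_d)^T$ have standard normal coordinates and correlation matrix $\bS=(\sigma_{ij})$, which may be singular. Write $\bPhi=1-\Phi$ and $p_i=2\bPhi(|X_i|)$. For weights $\omega_i\ge0$ with sum one, the Cauchy combination statistic is
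\[
T=\sum_{i=1}^d\omega_i\tan\{(0.5-p_i)\pi\}.
\]
With $W_0$ a standard Cauchy variable, we study the ratio
\[
R(t)=\frac{P\{T>t\}}{P\{W_0>t\}}.
\]
At $t=\cot(\pi\alpha)$, this is the size of the test divided by its nominal level $\alpha$.

\subsection{Non-asymptotic bound for the null distribution}

Let $H=\sum_i\omega_i\log(1/\omega_i)$ be the entropy of the weights, so that $0\le H\le\log d$.

\begin{theorem}\label{thm:main}
There are absolute constants $C,\eta_0>0$ with the following property. Suppose that $\bX\sim N_d(\mathbf0,\bS)$, $t\ge3$ and $\eta=(H+\log t)/t\le\eta_0$. Then
\[
1-C\sqrt\eta\;\le\;R(t)\;\le\;1+\{1+o(1)\}\frac{H+3}{\log(1/\eta)},
\]
where $o(1)$ is a function of $\eta$ alone that tends to $0$ as $\eta\to0$.
\end{theorem}

No condition is placed on $\bS$, and the dimension enters only through $H$. The two sides are of very different orders. Throughout the range $H=o(t)$ the test is never asymptotically conservative, whereas the bound on the excess size decays only logarithmically. The next theorem shows that this slow decay cannot be improved.

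\subsection{The worst-case error in fixed and high dimensions}

Define
\[
\Delta(d,t)=\sup_{\bS,\,\omega}|R(t)-1|,
\]
where $\bX\sim N_d(\mathbf0,\bS)$ and the supremum is over all correlation matrices and weights. Define also
\[
c_d=\frac12\sup_\Theta E\big|\Theta-E(\Theta\mid\Theta+g)\big|^2 ,
\]
where $g\sim N_d(\mathbf0,\mathbf I)$, and $\Theta$ ranges over the random vectors in $\mathbb R^d$ that are independent of $g$ and take at most $d$ values. Thus $2c_d$ is the largest Bayes risk of a $d$-point prior in the normal means problem.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] If $d\to\infty$ and $\log d=o(t)$, then
\[
\Delta(d,t)\sim\frac{\log d}{\log(t/\log d)}.
\]
This is asymptotically attained by equal weights and an exchangeable correlation matrix.
\item[(ii)] If $d\ge2$ is fixed, then $0<c_d<\infty$ and $\Delta(d,t)\sim c_d/\log t$ as $t\to\infty$.
\end{enumerate}
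Both statements also hold for $\sup_{\bS,\omega}\{R(t)-1\}$ in place of $\Delta(d,t)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $t\to\infty$, $d=d(t)\ge2$ and $\bX\sim N_d(\mathbf0,\bS)$.
\begin{enumerate}
\item[(a)] $R(t)\to1$ uniformly in $\bS$ and $\omega$ if and only if $\log d=o(\log t)$.
\item[(b)] If $\log d/\log t\to c<\infty$, then the set of possible limits of $R(t)$, as $\bS$ and $\omega$ vary with $t$, is exactly $[1,1+c]$.
\item[(c)] $\sup_{\bS,\omega}P\{T>t\}\to0$ if and only if $\log d=o(t)$.
\end{enumerate}
\end{corollary}

By part (c), Theorem~\ref{thm:sharp} covers every regime in which the worst-case size tends to zero.

\subsection{Why $\log d/\log t$?}

The following explanation is informal. In the upper tail, $\pi T$ behaves like
\[
S=\sum_{i=1}^d\omega_i/p_i,
\]
the reciprocal of the harmonic mean $p$-value. Take equal weights and $X_i=\sqrt\rho\,Z+\sqrt{1-\rho}\,e_i$, with independent standard normal $Z,e_1,\dots,e_d$. For large $z$ we have $E(S\mid Z=z)\approx\{2\rho\bPhi(z)\}^{-1}$. If $S$ is close to this conditional mean, its tail is inflated by $1/\rho$. The same factor appears in the latent-factor limit of \citet{Ota}.

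The conditional mean is carried by scores near $z/\sqrt\rho$. A sample of size $d$ contains such scores when $\log d>(1-\rho)z^2/(2\rho)$, which is the familiar threshold of the random energy model \citep{Derrida}. Since $z^2/2\approx\log t$, the inflation $1/\rho$ can be as large as $1+\log d/\log t$. Theorem~\ref{thm:main} says that no other correlation matrix does worse. Its proof uses the Gaussian isoperimetric inequality, whose extremal sets are half-spaces such as $\{Z>z\}$.

\subsection{Approximation under bivariate normality}

Theorems~\ref{thm:main} and~\ref{thm:sharp} assume joint normality, which is stronger than the first of the following conditions of \citet{LX}.
\begin{enumerate}
\item[(C.1)] Every pair $(X_i,X_j)$ is bivariate normal.
\item[(C.2)] The largest eigenvalue of $\bS$ is at most a constant $C_0$.
\item[(C.3)] $|\sigma_{ij}|\le\sigma_{\max}$ for all $i\ne j$, where $0<\sigma_{\max}<1$ is a constant.
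\end{enumerate}
Joint normality cannot be weakened to (C.1) in a uniform statement.

\begin{proposition}\label{prop:counter}
Let $d=3$ with equal weights. There is a constant $c>0$ such that, for every large $t$, some $\bX$ satisfying (C.1) has $R(t)\ge1+c$.
\end{proposition}

Under all three conditions, on the other hand, the restriction $d=o(t^c)$ in Theorem~2 of \citet{LX} can be removed, and the rate is polynomial.

\begin{theorem}\label{thm:pair}
Suppose that (C.1)--(C.3) hold, and let $\nu=(1-\sigma_{\max})/(1+\sigma_{\max})$. Then, for all $d$, all weights and all $t\ge1$,
\[
|R(t)-1|\le Ct^{-\nu/7},
\]
where $C$ depends only on $C_0$ and $\sigma_{\max}$.
\end{theorem}

\subsection{Remarks}

\noindent\textbf{Remark 1.} Theorems~\ref{thm:main} and~\ref{thm:sharp} hold for any statistic lying between $T$ and $S/\pi$, because their proofs use $T$ only through Lemma~\ref{lem:transfer}. This covers the harmonic mean $p$-value and the truncated Cauchy statistic of \citet{CXG}.

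\medskip\noindent\textbf{Remark 2.} If the weights are random and independent of $\bX$, conditioning on them gives Theorem~\ref{thm:main} with $\log d$ in place of $H$.

\medskip\noindent\textbf{Remark 3.} The upper bound in Theorem~\ref{thm:main} remains true when the $X_i$ have variances at most one, since $T$ increases with each $|X_i|$.

\section{Application}\label{sec:app}

The upper bound in Theorem~\ref{thm:main} is derived from an inequality with no unspecified constants. Let $\phi$ be the standard normal density, and for $y\ge1$ put
\[
\ell(y)=\frac12\Big\{\frac{\phi(x)}{\bPhi(x)}\Big\}^2,\qquad\text{where } 2\bPhi(x)=1/y .
\]

\begin{theorem}\label{thm:explicit}
Suppose that $\bX\sim N_d(\mathbf0,\bS)$ and let $G(s)=P\{S>s\}$. For every $s\ge3H+6$ we have $G(s)\le1/2$ and
\begin{equation}\label{eq:explicit}
\int_2^{1/G(s)}\frac{dy}{\ell(y/2)}\;\ge\;\int_{3H+6}^{s}\frac{dv}{\ell(v)+H}.
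\end{equation}
\end{theorem}

For $s>3H+6$, let $\tilde G(s)$ be the value that gives equality when substituted for $G(s)$ in \eqref{eq:explicit}, and let $\tilde G(s)=1$ otherwise. Then $\tilde G$ is nonincreasing and $\tilde G\ge G$. Since $\pi T\le S$, both $\tilde G(S)$ and $\tilde G(\pi T)$ are valid $p$-values at every level and for every $\bS$. They require only one-dimensional integrals. As an illustration, for a gene with $100$ equally weighted variants tested at level $2.5\times10^{-6}$, an approximate evaluation of \eqref{eq:explicit} bounds the size of the uncorrected test by about $1.6$ times the level.

\section{Discussion}\label{sec:disc}

For jointly normal $z$-scores, the worst-case cost of ignoring the correlation matrix is now known to first order. Three questions remain. We have no closed form for $c_d$, although the two parts of Theorem~\ref{thm:sharp} together imply $c_d\sim\log d$. We have not determined the limit of the worst-case size when $\log d$ is of order $t$ or larger. Finally, inequality \eqref{eq:Slower} below is an approximate form, for Gaussian models, of the sub-uniformity property $G(s)\ge1/s$ that \citet{CWWZ} prove under other dependence structures. We do not know whether the exact inequality holds for every $\bS$.

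\section*{Supplementary material}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{S.\arabic{subsection}}

\subsection{Notation and technical lemmas}

Zero weights are discarded. The letters $C,c$ denote positive constants that may change from line to line, and $E[U;F]$ means $E(U1_F)$. Define
\[
\lambda(x)=\frac{\phi(x)}{\bPhi(|x|)},\qquad \bar\lambda(x)=\sgn(x)\lambda(x),\qquad Y(x)=\frac1{2\bPhi(|x|)}=\frac{\lambda(x)}{2\phi(x)} .
\]
For $x>0$ we have $\lambda'=\lambda(\lambda-x)\in(0,1)$ \citep{Sampford}. Hence $\lambda(x)-x$ and $\lambda(x)/x$ decrease, and
\begin{equation}\label{eq:mills}
0<\lambda(x)-x\le\min(1,1/x),\qquad r\lambda(x)\le\lambda(rx)\quad(0\le r\le1).
\end{equation}
Since $(\log Y)'=\bar\lambda$ increases, $Y$ is even and log-convex. Also $\ell\{Y(x)\}=\lambda(x)^2/2$, so $y\ell'(y)=\lambda'(x)\in(0,1)$ at $y=Y(x)$, $x>0$. Therefore
\begin{equation}\label{eq:ell}
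\ell(ay)\le\ell(y)+\log a\quad(a\ge1),\qquad \ell(y)\le1+\log y,\qquad \ell(y)\sim\log y\quad(y\to\infty).
\end{equation}
Put $Y_i=Y(X_i)=1/p_i$ and $\lambda_i=\lambda(X_i)$.

In Sections S.1--S.5, $\bX$ is jointly normal. Write $X_i=\langle u_i,g\rangle$, where the unit vectors $u_i$ span $\mathbb R^n$ and $g$ is standard normal in $\mathbb R^n$. Then $g=X_iu_i+g_i$ with $g_i$ independent of $X_i$. As a function of $g$, $S$ is even and convex, and it increases strictly from $1$ to $\infty$ along each ray. Thus its sublevel sets are compact, its level sets are null, and $G$ is continuous and positive.

\begin{lemma}\label{lem:crude}
If $V_i\ge0$ and $P(V_i>v)\le1/v$ for all $v>0$, then $P(\sum_i\omega_iV_i>s)\le(1+H+\log s)/s$ for $s\ge1$. In particular, this bounds $G(s)$.
\end{lemma}
\begin{proof}
The probability is at most $s^{-1}\sum_i\omega_iE\min(V_i,s/\omega_i)\le s^{-1}\sum_i\omega_i\{1+\log(s/\omega_i)\}$.
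\end{proof}

The next lemma is a form of the inequality of \citet{Sidak}.

\begin{lemma}\label{lem:sidak}
$P\{S(g_i)>s\}\le G(s)$, and $P(|X_i|<a\mid S>s)\le P(|X_i|<a)$ for all $a>0$.
\end{lemma}
\begin{proof}
Marginals of log-concave functions are log-concave \citep{Prekopa}. So $x\mapsto P\{S(xu_i+g_i)\le s\}$ is even and log-concave, and hence nonincreasing in $|x|$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $t\ge3$, $\eta=(H+\log t)/t\le1$, $s_-=\pi t$ and $s_+=\pi t+t\sqrt\eta+2$. Then
\[
(1-C\sqrt\eta)\,s_+G(s_+)\le R(t)\le(1+t^{-2})\,s_-G(s_-).
\]
\end{lemma}
\begin{proof}
On $(0,1/2]$ the function $1/p-\pi\cot(\pi p)$ increases from $0$ to $2$. By the antisymmetry of $\cot(\pi p)$ about $1/2$, we get
\[
\frac1p-\frac1{1-p}-2\le\pi\cot(\pi p)\le\frac1p\qquad(0<p<1).
\]
Thus $S-N-2\le\pi T\le S$, where $N=\sum_i\omega_i/(1-p_i)$. By Lemma~\ref{lem:sidak}, Lemma~\ref{lem:crude} applies to $V_i=1/(1-p_i)$ conditionally on $S>s_+$. As $1\le t\sqrt\eta\le t$, it gives $P(N>t\sqrt\eta\mid S>s_+)\le2\sqrt\eta$. Hence
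\[
(1-2\sqrt\eta)G(s_+)\le P(T>t)\le G(s_-).
\]
It remains to use $1-1/(3t^2)\le\pi tP(W_0>t)\le1$ and $s_+\le\pi t(1+\sqrt\eta)$.
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $0<\rho\le1$, $\delta=1-\rho$, $z\ge1$ and $\xi\sim N(0,1)$. Put $X=\sqrt\rho\,z+\sqrt\delta\,\xi$ and $V=(z+\sqrt\delta\,\xi)/\sqrt\rho$. Then, for $f\ge0$,
\[
E\{f(X)Y(X)\}=\frac{E\{f(V)\lambda(V)\}}{2\sqrt\rho\,\phi(z)},\qquad
\frac{\lambda(V)}{E\lambda(V)}\le2+|\xi|,\qquad
\frac{z}{2\rho\phi(z)}\le EY(X)\le\frac{3z}{2\rho\phi(z)} .
\]
\end{lemma}
\begin{proof}
The identity is trivial for $\rho=1$. For $\rho<1$ it follows from
\[
\phi\{(x-\sqrt\rho z)/\sqrt\delta\}/\phi(x)=\phi\{(z-\sqrt\rho x)/\sqrt\delta\}/\phi(z).
\]
The inequalities follow from $E\lambda(V)\ge EV=z/\sqrt\rho$ and $\lambda(V)\le1+|V|\le(2+|\xi|)z/\sqrt\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit} and of the upper bound in Theorem~\ref{thm:main}}

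We use the level-set method of \citet{Talenti}, whose Gaussian version for elliptic equations is in \citet{BBMP}. The Gaussian isoperimetric inequality \citep{Borell,ST}, combined with the co-area formula, states that every Lipschitz $f$ satisfies
\begin{equation}\label{eq:iso}
E|\nabla f(g)|\ge\int_{\mathbb R}\mathcal I\big(P\{f(g)>v\}\big)\,dv,\qquad\mathcal I=\phi\circ\Phi^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $1\le a<b$ and $\psi(v)=\min\{(b-v)_+,\,b-a\}$. Then $\psi(S)$ is Lipschitz with compact support. The function $\kappa(x)=Y'(x)\phi(x)=\sgn(x)\lambda(x)^2/2$ is increasing. Integration by parts along each $u_i$ gives
\begin{align*}
E[|\nabla S|^2;\,a<S<b]&=-\sum_i\omega_iE\int\kappa(x)\,\partial_x\psi\{S(xu_i+g_i)\}\,dx\\
&=\sum_i\omega_iE\int\psi\{S(xu_i+g_i)\}\,d\kappa(x).
\end{align*}
The last integrand is at most $b-a$. It vanishes outside the interval $\{x:\omega_iY(x)\le b\}$, whose $d\kappa$-measure, including the atom at $0$, is $2\ell(b/\omega_i)$. By \eqref{eq:ell},
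\[
E[|\nabla S|^2;\,a<S<b]\le2(b-a)\{\ell(b)+H\}.
\]
Apply \eqref{eq:iso} to $\psi(S)$, and then the Cauchy--Schwarz inequality:
\[
\Big(\int_a^b\mathcal I\{G(v)\}\,dv\Big)^2\le2(b-a)\{\ell(b)+H\}\{G(a)-G(b)\}.
\]
Letting $b\downarrow a$ shows that $-G'\ge\mathcal I(G)^2/\{2(\ell+H)\}$ almost everywhere.

Since $\log(3H+6)\le2+H/2$, Lemma~\ref{lem:crude} gives $G\le1/2$ on $[3H+6,\infty)$. There $\mathcal I(G)^2=2G^2\ell\{1/(2G)\}$, so $y=1/G$ satisfies $y'(v)/\ell\{y(v)/2\}\ge1/\{\ell(v)+H\}$ almost everywhere. The left side of \eqref{eq:explicit} is a nonnegative nondecreasing function of $s$, so it is at least the integral of its derivative. This proves \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $s=\pi t$, so that $(H+\log s)/s\le\eta$. Note that $\eta\to0$ forces $t\to\infty$. Put $y=1/G(s)$, $r=sG(s)$ and $\Lambda=\ell(y)-3$. Lemma~\ref{lem:crude} gives $y\ge1/(2\eta)$, so
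\[
\Lambda\ge\{1-o(1)\}\log(1/\eta).
\]
Whenever $l=\ell(v/2)\ge4$,
\[
\frac{d}{dv}\,\frac{v}{\ell(v/2)-2}\ge\frac{l-3}{(l-2)^2}\ge\frac1l .
\]
Hence the left side of \eqref{eq:explicit} is at most $y/\{\ell(y/2)-2\}+C\le y/\Lambda+C$. The right side is at least $(s-3H-6)/\{\ell(s)+H\}$. Therefore
\[
r(1-C\eta)\Lambda\le\ell(s)+H .
\]
Suppose that $r>1$. By \eqref{eq:ell}, $\ell(s)\le\ell(y)+\log r\le\Lambda+3+(r-1)$, and so
\[
(r-1)\{(1-C\eta)\Lambda-1\}\le H+3+C\eta\Lambda .
\]
Here $\Lambda\le\log s$, so $\eta\Lambda\le C(H+1)(\log t)^2/t=o(H+3)$. Thus in all cases $r-1\le\{1+o(1)\}(H+3)/\log(1/\eta)$. Lemma~\ref{lem:transfer} completes the proof, because $t^{-2}\le\eta^2$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}

Let $q_i=\omega_iY_i/S$ be the share of the $i$th term. Such shares are also used by \citet{Zhao}. Put
\[
r_{ij}=\sigma_{ij}\sgn(X_iX_j),\qquad\gamma_{ij}=1-\frac{r_{ij}}2\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}\Big),
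\]
and let $\gamma_{ij}^+$ and $\gamma_{ij}^-$ be the positive and negative parts of $\gamma_{ij}$.

\begin{lemma}\label{lem:flux}
For $s\ge1$,
\[
-G(s)\le sG(s)-1-s\sum_{i\ne j}E[q_iq_j\gamma_{ij};\,S>s]\le0 .
\]
\end{lemma}
\begin{proof}
Let $\chi(v)=\min(1/v,1/s)$. Along the line $xu_i+g_i$, the function $\chi(S)$ is locally Lipschitz and unimodal, and it vanishes at $\pm\infty$. Hence
\[
\chi\{S(g_i)\}=-\frac12\int\sgn(x)\,\partial_x\chi\{S(xu_i+g_i)\}\,dx .
\]
We have $1/2=Y(x)\phi(x)/\lambda(x)$ and $-\partial_x\chi(S)=1_{\{S>s\}}S^{-1}\sum_jq_j\sigma_{ij}\bar\lambda(X_j)$. Take expectations, multiply by $\omega_i$ and sum:
\[
\sum_i\omega_iE\chi\{S(g_i)\}=\sum_{i,j}E\Big[q_iq_jr_{ij}\frac{\lambda_j}{\lambda_i};\,S>s\Big]
=G(s)-\sum_{i\ne j}E[q_iq_j\gamma_{ij};\,S>s].
\]
The last step symmetrizes in $(i,j)$ and uses $\sum_iq_i=1$ and $\gamma_{ii}=0$. All terms are integrable since $\lambda_i\ge\lambda(0)>0$. By Lemma~\ref{lem:sidak}, the left side lies between $\{1-G(s)\}/s$ and $1/s$.
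\end{proof}

\begin{lemma}\label{lem:neg}
For $s\ge1$, $\ \sum_{i\ne j}E[q_iq_j\gamma_{ij}^-;\,S>s]\le(1+H+\log s)/(2s^2)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:half}
E\big(2\gamma_{ij}^-\,Y_j\,1_{\{|X_j|\le|X_i|\}}\,\big|\,X_i\big)\le1/2 .
\end{equation}
Let $r=|\sigma_{ij}|$ and $\tau=\sqrt{1-r^2}$. If $r\in\{0,1\}$ then $\gamma_{ij}\ge0$, so let $0<r<1$. After changing signs, we may assume that $X_i=x>0$ and $X_j=rx-\tau\zeta$ with $\zeta\sim N(0,1)$. Put $m=r\lambda(x)$.

Suppose that $\lambda_j\le\lambda_i$ and $\gamma_{ij}<0$. Then $r(\lambda_i/\lambda_j+\lambda_j/\lambda_i)>2$, and solving this quadratic inequality gives $\lambda_j<m/(1+\tau)$. So there is a nonrandom $y_0>0$ with $\lambda(y_0)=m/(1+\tau)$, and $|X_j|<y_0$. By \eqref{eq:mills} and $\lambda'<1$,
\[
\tau y_0<\tau\lambda(y_0)=m-\lambda(y_0)<m-\lambda_j\le\lambda(rx)-\lambda_j\le rx-|X_j|\le\tau\zeta .
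\]
Hence $\zeta>y_0$, and $2\gamma_{ij}^-\le m/\lambda_j-1\le\zeta/\lambda_j$. Also $Y_j/\lambda_j=1/\{2\phi(X_j)\}\le1/\{2\phi(y_0)\}$. Since $E[\zeta;\zeta>y_0]=\phi(y_0)$, we obtain \eqref{eq:half}.

On $\{S>s\}$ we have $q_iq_j\le\omega_i\omega_jY_iY_j/\max(s,\omega_iY_i)^2$. By symmetry in $(i,j)$ and \eqref{eq:half}, the sum in the lemma is at most
\[
\frac12\sum_i\omega_iE\frac{Y_i}{\max(s,\omega_iY_i)^2}=\frac1{2s^2}\sum_i\omega_i\Big(\log\frac s{\omega_i}+\frac12\Big).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:crude}, \ref{lem:flux} and~\ref{lem:neg} give
\begin{equation}\label{eq:Slower}
sG(s)\ge1-2(1+H+\log s)/s\qquad(s\ge1).
\end{equation}
Thus $s_+G(s_+)\ge1-4\eta$, and Lemma~\ref{lem:transfer} yields $R(t)\ge1-C\sqrt\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(i)}

Let $L=\log(t/\log d)\to\infty$ and $\eta_d=\log(dt)/t$. Then $\log(1/\eta_d)\sim L$. Indeed, the two differ by at most $\log2$ if $d\ge t$, and both are asymptotic to $\log t$ otherwise. Hence $\sqrt{\eta_d}=o(1/L)$. Since $H\le\log d$, Theorem~\ref{thm:main} gives $\Delta(d,t)\le\{1+o(1)\}\log d/L$. It remains to construct a matching example.

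\medskip\noindent\emph{Step 1: the model.} Take equal weights and $s=s_+\sim\pi t$. Fix $\epsilon\in(0,1)$ and put $k=(1-\epsilon)\log d$. For $z\ge1$ let
\[
\rho=\frac{z^2}{z^2+2k},\qquad\delta=1-\rho,\qquad b=z\sqrt\delta .
\]
Let $X_j=\sqrt\rho\,Z+\sqrt\delta\,e_j$ with independent standard normal $Z,e_1,\dots,e_d$. Then $S=F(Z)$, where
\[
F(v)=\frac1d\sum_jY(\sqrt\rho\,v+\sqrt\delta\,e_j).
\]
By Lemma~\ref{lem:tilt}, the continuous function $z\mapsto EF(z)$ is of the order $(z+k/z)e^{z^2/2}$. As $k=o(s)$, we can choose $z>1$ with $EF(z)=s$. Then $ce^{z^2/2}/z\le s/k\le Cze^{z^2/2}$, so $z^2/2\sim L$. Moreover $\min(k,z^2/2)\le b^2\le\min(2k,z^2)$, so $b\to\infty$. Lemma~\ref{lem:tilt} and \eqref{eq:mills} give
\begin{equation}\label{eq:lead}
2s\bPhi(z)\ge\frac z{\rho\lambda(z)}\ge\frac{1-z^{-2}}\rho=\frac{1-o(\delta)}\rho .
\end{equation}

\noindent\emph{Step 2: a change of measure.} Define the following functions of $(e_1,\dots,e_d)$:
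\[
A=\log\frac{F(z)}s,\qquad B=\frac{(\log F)'(z)}z-1,\qquad U=\frac\delta b(1+A^2)+\frac{z^2B^2}b .
\]
Let $Q$ be the probability measure $e^A\,dP$. On $\{U<1\}$ we have $|A|\le z$ and $|B|\le1/2$ once $z\ge4$ and $b\ge1$. There $h=A/\{z(1+B)\}$ satisfies $|h|\le2$. Since $F$ is log-convex, $F(v)>s$ for all $v>z-h$. Since $(\log\bPhi)''>-1$ on $(0,\infty)$,
\[
\log\frac{\bPhi(z-h)}{\bPhi(z)}\ge\lambda(z)h-\frac{h^2}2\ge A-C\Big(|AB|+\frac{1+A^2}{z^2}\Big)\ge A-CU .
\]
The last step uses $|AB|\le bA^2/z^2+z^2B^2/b$ and $b/z^2=\delta/b$. By symmetry,
\begin{equation}\label{eq:Q}
G(s)=2P(S>s,\,Z>0)\ge2E[\bPhi(z-h);\,U<1]\ge2\bPhi(z)\{1-CE_Q\min(1,U)\}.
\end{equation}

\noindent\emph{Step 3: $E_Q\min(1,U)=o(\delta)$.} Put $\tilde X_j=\sqrt\rho\,z+\sqrt\delta\,e_j$. By Lemma~\ref{lem:tilt}, $Q$ can be generated as follows. Choose an index $J$ uniformly, and set $\tilde X_J=V=(z+\sqrt\delta\,\xi)/\sqrt\rho$, where $\xi$ now has density $\phi(\xi)\lambda(V)/E\lambda(V)\le(2+|\xi|)\phi(\xi)$. The other coordinates are independent and keep their original law. Given all coordinates, $J=j$ has probability proportional to $Y(\tilde X_j)$.

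Consequently $B$ is the conditional mean, given all coordinates, of
\[
\frac{\sqrt\rho\,\bar\lambda(V)}z-1=\frac{\sqrt\delta\,\xi}z+\frac{\sqrt\rho\,\{\bar\lambda(V)-V\}}z .
\]
By \eqref{eq:mills}, the last term is at most $2/z^2$ in absolute value when $|\xi|\le z/2$, and at most $1$ always. Hence $E_QB^2\le C(\delta/z^2+z^{-4})\le C\delta/z^2$.

Next write $e^A=M_0+M_1$ with $M_1=Y(V)/(ds)$, so that $E_QM_0\le1$. For $v>0$ we have $Q(A<-v)\le e^{-v}$ and $Q(\log M_0>v)\le e^{-v}$. Therefore
\begin{equation}\label{eq:U}
E_Q\min(1,U)\le C\delta/b+E_Q\min\{1,\,C\delta(\log^+M_1)^2\}.
\end{equation}
We have $(V^2-z^2)/2=k(1+2\xi/b+\xi^2/z^2)$ and $b\le z$. So Lemma~\ref{lem:tilt} gives
\[
\log M_1\le k(1+|\xi|/b)^2+\log(2+|\xi|)-\log d .
\]
If $|\xi|\le\epsilon b/4$, this is at most $-(\epsilon/2)\log d+\log(2+\sqrt{2\log d})$, which is eventually negative. Thus only $|\xi|>\epsilon b/4$ contributes to the last term of \eqref{eq:U}. If $\delta\ge1/2$, that term is at most $Q(|\xi|>\epsilon b/4)=o(1)=o(\delta)$. If $\delta<1/2$, then $k=b^2/(2\rho)\le b^2$, and the term is at most $C_\epsilon\,\delta E_Q[\xi^4;\,|\xi|>\epsilon b/4]=o(\delta)$. This proves the claim.

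\medskip
By \eqref{eq:lead} and \eqref{eq:Q}, $sG(s)\ge\{1-o(\delta)\}/\rho$. Since $\delta\ge c/L$, we have $\sqrt{\eta_d}=o(\delta)$. Lemma~\ref{lem:transfer} now gives
\[
R(t)-1\ge\{1-o(1)\}\frac\delta\rho=\{1-o(1)\}\frac{2k}{z^2}=\{1-\epsilon-o(1)\}\frac{\log d}L .
\]
As $\epsilon$ is arbitrary, the proof is complete. \qed

\subsection{Proofs of Theorem~\ref{thm:sharp}(ii) and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $s\to\infty$ along a sequence, with $\bS$ and $\omega$ depending on $s$. Put $a=\sqrt{2\log s}$, and take $u_i$ and $g$ in $\mathbb R^d$. By Lemmas~\ref{lem:crude}, \ref{lem:flux} and~\ref{lem:neg},
\[
a^2\{sG(s)-1\}=\sum_{i\ne j}K_{ij}+o(1),\qquad K_{ij}=a^2sE[q_iq_j\gamma_{ij}^+;\,S>s].
\]
Pass to a subsequence along which $\omega$ converges and each $\Gamma_{ij}=a^2(1-|\sigma_{ij}|)$ converges in $[0,\infty]$. Since $2\Gamma_{ij}=a^2\min_\pm|u_i\pm u_j|^2$, finiteness of the limit is an equivalence relation on the indices. Replacing $u_j$ by $-u_j$ does not change $S$. Along a further subsequence we may therefore assume that $a(u_j-u_i)\to\theta_j-\theta_i$ within each class, for some points $\theta_j\in\mathbb R^d$.

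\medskip\noindent\emph{Step 1: negligible terms.} Let $F_{ij}=\{\sqrt s\le Y_i,Y_j\le s^2\}$. We always have $\gamma_{ij}^+\le C(1+|X_i|+|X_j|)$. By H\"older's inequality, the event $\max(Y_i,Y_j)>s^2$ contributes $O(a^2s^{-1/2})$ to $K_{ij}$. On the rest of $F_{ij}^c\cap\{S>s\}$ we have $q_iq_j\le s^{-1/2}$ and $\gamma_{ij}^+\le Ca$, and $G(s)\le Ca^2/s$ by Lemma~\ref{lem:crude}. So $F_{ij}^c$ contributes $o(1)$.

Split $F_{ij}$ according to the four sign patterns of $(X_i,X_j)$. Fix a pattern $D$, on which $r_{ij}$ equals a constant $r$. The ratio $\lambda_i/\lambda_j$ is bounded above and below on $F_{ij}$, so $\gamma_{ij}^+\le C(1-r)$ there. Let $0<x\le x'$ with $Y(x)\ge\sqrt s$, so that $x^2\ge a^2/3$ for large $s$. The probability that a standard normal pair with correlation $r$ exceeds $(x,x')$ is at most $\bPhi(x')$. By considering the sum of the pair, it is also at most
\[
\bPhi\big(x\sqrt{2/(1+r)}\big)\le\bPhi(x)e^{-x^2(1-r)/4}.
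\]
The geometric mean of these two bounds gives
\[
P(Y_i\ge y,\,Y_j\ge y',\,D)\le(yy')^{-1/2}e^{-a^2(1-r)/24}\qquad(y,y'\ge\sqrt s).
\]
On $\{S>s\}$ we have $q_i\le\int_0^11_{\{Y_i>sv/\omega_i\}}\,dv$, and likewise for $q_j$. Hence $F_{ij}\cap D$ contributes at most
\[
C\sqrt{\omega_i\omega_j}\;a^2(1-r)\,e^{-a^2(1-r)/24}
\]
to $K_{ij}$. Thus $K_{ij}\to0$ unless $i$ and $j$ are in the same class and have positive limiting weights. In that case only $F_{ij}'=F_{ij}\cap\{r_{ij}>0\}$ contributes to the limit.

\medskip\noindent\emph{Step 2: the remaining terms.} For such a pair, condition on $X_i=x>0$ and substitute $v=\log\{Y(x)/s\}$. Since $dv=2Y(x)\phi(x)\,dx$,
\[
K_{ij}=\omega_i\int E\Big(\frac sS\,q_j\,a^2\gamma_{ij}^+\,1_{\{S>s\}\cap F_{ij}'}\,\Big|\,X_i=x\Big)dv+o(1).
\]
On $F_{ij}'$ we have $a^2\gamma_{ij}^+\le\Gamma_{ij}=O(1)$. On $\{S>s\}$ we have $sq_j/S\le\min(e^{-v}/\omega_i,\,Y_j/s)$. Lemma~\ref{lem:tilt} gives $E(Y_j\mid X_i=x)\le CY(x)=Cse^v$ for $x\ge1$. So the integrand is $O(e^{-|v|})$, and dominated convergence applies.

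Fix $v$. Then $x/a\to1$ and $X_k=\sigma_{ik}x+\langle u_k,g_i\rangle$. For $k$ in the class of $i$,
\[
a(X_k-x)\to\langle\theta_k-\theta_i,g\rangle-\tfrac12|\theta_k-\theta_i|^2=:\log L_k ,
\]
and so $Y_k/Y_i\to L_k$. For $k$ outside the class, $a(|X_k|-x)\le-\Gamma_{ik}x/a+O_P(\Gamma_{ik}^{1/2})$, and so $Y_k/Y_i\to0$ in probability. Hence $S/s\to e^v\bar L$ and $q_j\to\omega_jL_j/\bar L$ in probability, where $\bar L=\sum_k\omega_kL_k$ is summed over the class, with the limiting weights. Also
\[
a^2\gamma_{ij}=a^2(1-r_{ij})-\frac{r_{ij}a^2(\lambda_i-\lambda_j)^2}{2\lambda_i\lambda_j}\to\tfrac12|\theta_i-\theta_j|^2 .
\]
For almost every $v$ we have $P(e^v\bar L=1)=0$, and $\int(e^v\bar L)^{-1}1_{\{e^v\bar L>1\}}\,dv=1$. Therefore
\[
K_{ij}\to\tfrac12\,\omega_iE(\omega_jL_j/\bar L)\,|\theta_i-\theta_j|^2 .
\]
Let $\Theta$ take the values $\theta_k$ of the class with probabilities proportional to $\omega_k$. Then $\omega_jL_j/\bar L$ is the posterior probability of the index $j$ given the observation $\theta_i+g$. Half the mean squared distance between $\Theta$ and a posterior draw equals the Bayes risk. So the sum of the limits over the class is its total weight times $E|\Theta-E(\Theta\mid\Theta+g)|^2$.

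It follows that $\limsup\,\{sG(s)-1\}\log s\le c_d$ along every sequence. Conversely, any $d$-point prior can be moved into $\mathbb R^{d-1}$ by an isometry. Use its probabilities as weights, and take $u_j=(\theta_j/a,\sqrt{1-|\theta_j|^2/a^2})$. Then there is a single class, and $\{sG(s)-1\}\log s$ tends to half the Bayes risk of the prior.

Since $\sqrt\eta=o(1/\log t)$ for fixed $d$, Lemma~\ref{lem:transfer} gives $\log t\cdot\sup\{R(t)-1\}\to c_d$. Theorem~\ref{thm:main} shows that $c_d<\infty$ and that $1-R(t)\le o(1/\log t)$ uniformly. Finally, $c_d>0$ because a nondegenerate prior has positive Bayes risk.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Zero weights are allowed, so each supremum over $(\bS,\omega)$ is nondecreasing in $d$. Theorem~\ref{thm:main} gives sufficiency in (a), and shows that all limits in (b) lie in $[1,1+c]$. The choice $\bS=\mathbf I$ gives $R(t)=1$. For $c'>0$, Theorem~\ref{thm:sharp}(i) with $t^{c'+o(1)}$ nonzero weights gives the limit $1+c'$. This proves (b) and, along a subsequence, necessity in (a).

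Sufficiency in (c) follows from $\pi T\le S$ and Lemma~\ref{lem:crude}. Since Theorem~\ref{thm:sharp}(i) holds along every sequence, there are $d_0$ and $c_0\in(0,1)$ such that $\sup R(t)\ge\log d/\{2\log(t/\log d)\}$ whenever $d\ge d_0$ and $\log d\le c_0t$. Suppose that $\log d\ge ct$ along a subsequence, with $0<c\le c_0$. Using $\lfloor e^{ct}\rfloor$ nonzero weights gives $\sup P(T>t)\ge c/\{2\pi\log(1/c)\}-o(1)$ there.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:counter} and Theorem~\ref{thm:pair}}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $a=\sqrt{2\log t}$, and let $P_0$ be the trivariate normal law with all correlations equal to $\rho=1-a^{-2}$. Let $I_0$ and $I_1$ be the intervals of $x>0$ on which $\cot\{2\pi\bPhi(x)\}$ lies in $[0.1t,0.2t]$ and in $[2t,2.2t]$, respectively. They have lengths of order $1/a$ and lie within $O(1/a)$ of each other. On both, $x\sim a$ and $\phi(x)\ge ca/t$.

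The vector $(X_2-\rho X_1,X_3-\rho X_1)$ is independent of $X_1$, and both eigenvalues of its covariance matrix are of order $a^{-2}$. It is $O(1/a)$ on $(I_0\cup I_1)^3$. So $P_0$ has density at least $ca^3/t$ on that set.

Let $\mu_k$ be the uniform distribution on $I_k$. The signed measure $\mu=(\mu_1-\mu_0)^{\otimes3}$ has density $O(a^3)$, and all its bivariate marginals vanish. For a small constant $c_1>0$, the measure $P_0-(c_1/t)\mu$ is therefore a probability law with the same bivariate marginals as $P_0$. On $(I_0\cup I_1)^3$, we have $T>t$ exactly when at least two coordinates lie in $I_1$. Hence $\mu(T>t)=1-3=-2$. By Theorem~\ref{thm:main} applied to $P_0$, the new law has $R(t)=1+2\pi c_1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Write $\sigma=\sigma_{\max}$ and $\beta=t^{-\nu/7}$. By enlarging $C$, we may assume that $\beta\le1/2$. Let $V_i=\cot(\pi p_i)$, which is standard Cauchy, and put
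\[
A_i=\{\omega_i|V_i|>\beta^3t\},\qquad T_0=\sum_i\omega_iV_i1_{A_i^c}.
\]
Then $\sum_iP(A_i)\le(\beta^3t)^{-1}\le1$ and $ET_0=0$. Under (C.1), Mehler's formula gives
\[
\operatorname{cov}\{f_i(X_i),f_j(X_j)\}=\sum_{k\ge1}\sigma_{ij}^k\hat f_i(k)\hat f_j(k),
\]
where the $\hat f(k)$ are the coefficients of $f$ in the orthonormal Hermite basis. By (C.2) and the Schur product theorem, each matrix $(\sigma_{ij}^k)$ has largest eigenvalue at most $C_0$. Therefore
\[
\operatorname{var}(T_0)\le C_0\sum_i\omega_i^2E[V_i^2;A_i^c]\le C_0\beta^3t,\qquad P(|T_0|>\beta t)\le C_0\beta/t .
\]

Now take $f_i(X_i)=1_{A_i}$. This function is even, so $\hat f_i(1)=0$. For $k\ge2$ we have $\sum_{j\ne i}|\sigma_{ij}|^k\le\sigma^{k-2}(\bS^2)_{ii}\le C_0\sigma^{k-2}$. The hypercontractive inequality of \citet{Nelson} states that $\sum_k\sigma^k\hat f(k)^2\le\|f\|_{1+\sigma}^2$. Using $2|\hat f_i\hat f_j|\le\hat f_i^2+\hat f_j^2$ and $2/(1+\sigma)=1+\nu$, we obtain
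\[
\sum_{i\ne j}P(A_i\cap A_j)\le(\beta^3t)^{-2}+\frac{C_0}{\sigma^2}\sum_iP(A_i)^{1+\nu}\le C(\beta^3t)^{-1-\nu}\le C\beta/t .
\]
So, outside an event of probability $O(\beta/t)$, at most one $A_i$ occurs and $|T_0|\le\beta t$. There
\[
\max_i\omega_iV_i>(1+\beta)t\ \Longrightarrow\ T>t\ \Longrightarrow\ \max_i\omega_iV_i>(1-\beta)t .
\]
By the Bonferroni inequalities and the bound on pairs, the first and last events both have probability $\{1+O(\beta)\}/(\pi t)$. Hence $R(t)=1+O(\beta)$.
\end{proof}

\end{document}
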